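\documentclass[a4paper]{amsart}
\usepackage[12pt]{extsizes}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak c}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The minimal weight in a problem of Talagrand]{On the minimal weight in a problem of Talagrand concerning separately continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mykhaylyuk and Pol answered a question of Talagrand by a separately continuous function without points of joint continuity on the product of a Choquet space and a compact space, both of weight $2^{\aleph_2}$. We show that such a function exists on factors of weights $\kappa$ and $\lambda$ if and only if $\kappa,\lambda\geq\max\{\aleph_2,2^{\aleph_0}\}$. The main step is a positive theorem: every separately continuous real function on the product of a Baire space and a compact space of $\pi$-weight at most $\aleph_1$ is continuous at the points of a dense $G_\delta$-set.
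\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, spaces are nonempty, Hausdorff and completely regular. We write $w$, $\pi w$, $d$ and $\chi$ for the weight, $\pi$-weight, density and character, and $\cc=2^{\aleph_0}$. The $\pi$-character of a point is the least size of a family of nonempty open sets such that each neighbourhood of the point contains one of them. In the Choquet game on a space $E$, players I and II alternately choose the terms of a decreasing sequence of nonempty open sets; I begins, and II wins if the intersection is nonempty. The space $E$ is Choquet if II has a winning strategy, and by a theorem of Oxtoby, $E$ is Baire exactly when I has none, cf. \cite[8.11]{Ke}.

Namioka \cite{N} proved that {\it a separately continuous real function on the product of a \v{C}ech-complete space $E$ and a compact space $K$ is jointly continuous at all points of $G\times K$, for some dense $G_\delta$-set $G$ in $E$}. Talagrand \cite{T} showed that this can fail for a Choquet space $E$, and he asked whether at least a trace of the conclusion survives.

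\begin{problem}[\cite{T}, Probl\`eme 3]
Must a separately continuous function $f:E\times K\to\mathbb R$, with $E$ Baire and $K$ compact, be jointly continuous somewhere?
\end{problem}

By Mykhaylyuk \cite{M}, the answer is negative, with $K=\beta\mathbb N\setminus\mathbb N$, whenever this space is a union of nowhere dense closed $P$-sets. A counterexample in ZFC was found by Mykhaylyuk and Pol \cite[Theorem 1.2]{MP}. Starting from a space of Kunen, van Mill and Mills \cite{KvMM}, they obtained a Choquet space $E$, a compact space $K$ and a separately continuous function $e:E\times K\to\{0,1\}$ which has no continuous restriction to a non-meager Borel set. Both their spaces have weight $2^{\aleph_2}$. They observed that, by \cite{M}, neither weight can be smaller than $\cc$, and they left open the problem of attaining the minimal weight in ZFC, cf. \cite[Comment 5.1]{MP}.

In this note we determine that minimal weight. It turns out to be $\max\{\aleph_2,\cc\}$, which equals $\aleph_2^{\aleph_0}$ by Hausdorff's formula.

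\begin{theorem}\label{th:example}
There are a Choquet space $E$ and a compact space $K$ with
$$
\chi(E)=\pi w(K)=\aleph_2,\qquad |E|=w(E)=w(K)=\max\{\aleph_2,\cc\},
$$
and a separately continuous function $e:E\times K\to\{0,1\}$ which has no continuous restriction to a non-meager Borel set. None of these five cardinals can be lowered, even if one only requires a separately continuous real function without points of joint continuity.
\end{theorem}

The construction is an economical version of the one in \cite{MP}. The substance of the theorem is its last assertion, which rests on a positive answer to Talagrand's problem at the level $\aleph_1$. Recall that a map $g:T\to Z$ is quasi-continuous if, for any $t\in T$ and any open sets $N\ni t$ and $O\ni g(t)$, some nonempty open subset of $N$ is mapped by $g$ into $O$.

\begin{theorem}\label{th:positive}
Let $E$ be a Baire space, let $K$ be a compact space, and assume one of the following:
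\begin{enumerate}[label={\rm(\roman*)}]
\item $\pi w(K)\leq\aleph_1$;
\item $d(E)\leq\aleph_1$;
\item the points of $\pi$-character at most $\aleph_1$ are dense in $E$.
\end{enumerate}
Then every separately continuous function $f:E\times K\to\mathbb R$ is quasi-continuous, and it is jointly continuous at each point of a dense $G_\delta$-set in $E\times K$.
\end{theorem}

No set-theoretic assumption is needed here. By Theorem \ref{th:example}, $\aleph_1$ cannot be replaced by $\aleph_2$ in (i) or (iii). The same is true of (ii) if $\cc\leq\aleph_2$.

\begin{corollary}\label{cor:range}
For infinite cardinals $\kappa$ and $\lambda$, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\kappa,\lambda\geq\max\{\aleph_2,\cc\}$;
\item on the product of some Choquet space of weight $\kappa$ and some compact space of weight $\lambda$ there is a separately continuous real function without points of joint continuity;
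\item on such a product there is a separately continuous $\{0,1\}$-valued function which has no continuous restriction to a non-meager Borel set.
\end{enumerate}
In particular, the weight $\cc$ can be attained if and only if the Continuum Hypothesis fails.
\end{corollary}

It also follows that Talagrand's problem for $K=\beta\mathbb N\setminus\mathbb N$ is undecidable in ZFC, cf. Comment 6.2.

The conclusion of Theorem \ref{th:positive} was known under countability assumptions: for separable $E$, cf. \cite{SR} and \cite{R2}, and for $K$ with a dense set of points of countable $\pi$-character, cf. \cite{DM} and \cite[Corollary 1]{R1}. Bouziad \cite{Bou} obtained it when $K$ has a dense set of points $y$ at which the second player wins a certain point-picking game: receiving dense open sets one at a time, this player picks a point in each of them so that $y$ is in the closure of the chosen points. Our proof of (i) ends with an argument of this kind. The new ingredient is a selection theorem, proved in Section 4, which supplies such points in every compact space of $\pi$-weight $\aleph_1$. The closest earlier result at this cardinal is the theorem of \cite{KvMM} that these spaces cannot be covered by nowhere dense closed $P$-sets, cf. Comment 6.3.

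One case is not fully settled. If $E$ is only required to be Baire, then the minimal $\pi$-weight of $K$ and the minimal character of $E$ are still $\aleph_2$, and so are the minimal weights when $\cc\leq\aleph_2$. When $\cc>\aleph_2$, the minimal weights lie between $\aleph_2$ and $\cc$. We show in Comment 6.1 that they can be equal to $\aleph_2$, but we do not know if this is always so.

\section{Separately continuous functions on Boolean algebras}

We shall put the scheme of \cite[Example 3.4]{M} and \cite[Section 2]{MP} into an algebraic form, which allows us to control the size of the spaces.

Let $\BB$ be an infinite Boolean algebra, with the symmetric difference denoted by $+$. Let $K$ be its Stone space, with basic sets $[b]=\{y\in K:b\in y\}$. Suppose that $\mathcal I$ is a family of ideals in $\BB$ such that
\begin{enumerate}[label={\rm(I\arabic*)}]
\item for each $I\in\mathcal I$, every nonzero element of $\BB$ majorizes a nonzero element of $I$;
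\item the intersection of any two members of $\mathcal I$ contains a member of $\mathcal I$;
\item every ultrafilter $y\in K$ is disjoint from some $I\in\mathcal I$.
\end{enumerate}
Let $E$ be the group $(\BB,+)$ with the topology whose base consists of the cosets $b+I$, where $b\in\BB$ and $I\in\mathcal I$. By (I2) this is a zero-dimensional group topology. It is Hausdorff by (I3), since each nonzero element belongs to an ultrafilter. We define $e:E\times K\to\{0,1\}$ by
\begin{equation}\label{eq:e}
e(b,y)=1\iff b\in y,
\end{equation}
so that $e(b+c,y)=e(b,y)+e(c,y)$ modulo $2$.

We shall use the well-known fact that the product of a Baire space and a compact space is Baire. Indeed, given dense open sets $O_n$ in the product and a nonempty open rectangle, player I can accompany the moves $U_n$ in the first factor by nonempty open sets $V_n$ in the second one, so that $\overline{V_{n+1}}\subseteq V_n$ and $U_n\times V_n$ lies in the rectangle and in $O_n$. A play lost by I yields a point of the rectangle belonging to all $O_n$.

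\begin{theorem}\label{th:scheme}
The function $e$ defined by \eqref{eq:e} is separately continuous, and moreover:
\begin{enumerate}[label={\rm(\alph*)}]
\item if $E$ is Baire, then $e$ has no continuous restriction to a non-meager set with the Baire property;
\item if $\BB$ is $\sigma$-complete and $\mathcal I$ consists of $\sigma$-ideals, then every decreasing sequence of basic sets in $E$ has nonempty intersection, and hence $E$ is Choquet.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $e(b,\cdot)$ is the characteristic function of $[b]$. If $y\cap I=\emptyset$, then $e(\cdot,y)$ is constant on each coset of $I$. Thus $e$ is separately continuous by (I3).

(a). We check first the following property:
\begin{equation}\label{eq:flip}
\begin{minipage}{0.82\textwidth}
each nonempty open set in the product contains a nonempty open set $R$ with a homeomorphism $h:R\to R$ such that $e\circ h=1-e$ on $R$.
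\end{minipage}
\end{equation}
Given a rectangle $(b+I)\times[v]$ with $v\neq0$, we use (I1) to pick $c\in I$ with $0\ne c\leq v$. Then $R=(b+I)\times[c]$ and $h(t,y)=(t+c,y)$ are as required.

Now let $H$ be a non-meager set with the Baire property, and suppose that $e|_H$ is continuous. There is a nonempty open set $O$ such that $O\setminus H$ is meager. As $E\times K$ is Baire, $H$ meets $O$, and shrinking $O$ we can assume that $e$ is constant on $H\cap O$. Take $R\subseteq O$ and $h$ as in \eqref{eq:flip}. The sets $H\cap R$ and $h^{-1}(H\cap R)$ are comeager in $R$, so they have a common point $p$. Then $p$ and $h(p)$ are in $H\cap O$, while $e(p)\neq e(h(p))$, a contradiction.

(b). Let $b_0+I_0\supseteq b_1+I_1\supseteq\dots$ be basic sets, and put
$$
b=\bigwedge_{k}\bigvee_{m\geq k}b_m,\qquad c_n=\bigvee_{m\geq n}(b_m+b_n).
$$
Since $b_m+b_n\in I_n$ for $m\geq n$, we have $c_n\in I_n$. Also, $b_n\setminus c_n\leq b_m\leq b_n\vee c_n$ for $m\geq n$, and so the same inequalities hold with $b$ in place of $b_m$. Therefore $b+b_n\leq c_n$, i.e., $b\in b_n+I_n$ for every $n$. Player II wins the Choquet game by always playing basic sets.
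\end{proof}

\section{The spaces in Theorem \ref{th:example}}

\subsection{Open-and-closed sets in the space of Kunen, van Mill and Mills}

Following \cite{KvMM}, let $X$ be the closed subspace of $(\omega_1+1)^{\omega_2}$ consisting of the non-decreasing functions. It is compact and zero-dimensional, and its algebra $\mathbb A$ of open-and-closed sets has at most $\aleph_2$ elements. For $\alpha<\omega_2$ and $\xi<\omega_1$, let
$$
a(\alpha,\xi)=\{x\in X:x(\alpha)\leq\xi\}\in\mathbb A .
$$
These sets increase with $\xi$ and decrease with $\alpha$. We put
$$
\mathcal G_{\alpha,\xi}=\{a(\alpha,\eta)\setminus a(\beta,\xi):\ \eta<\omega_1,\ \beta<\omega_2\}.
$$
The next three facts restate the properties of $X$ found in \cite{KvMM}.

\smallskip
(G1) {\it The union of countably many members of $\mathcal G_{\alpha,\xi}$ is contained in a single member.} Indeed, $a(\alpha,\eta)\setminus a(\beta,\xi)$ increases with $\eta$ and with $\beta$.

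\smallskip
(G2) {\it The union of $\mathcal G_{\alpha,\xi}$ is dense in $X$.} Consider a basic neighbourhood of a point $x$, determined by a finite set of coordinates $F$ containing $\alpha$. Take $\beta>\max F$ and $\eta<\omega_1$, and let $x'(\gamma)=\min\{x(\gamma),\eta\}$ for $\gamma<\beta$, and $x'(\gamma)=\omega_1$ for $\gamma\geq\beta$. Then $x'\in a(\alpha,\eta)\setminus a(\beta,\xi)$, and for large $\eta$ the point $x'$ is in the given neighbourhood.

\smallskip
(G3) {\it Every ultrafilter $y$ in $\mathbb A$ is disjoint from some $\mathcal G_{\alpha,\xi}$.} If for some $\alpha$ no set $a(\alpha,\eta)$ belongs to $y$, then $y$ is disjoint from $\mathcal G_{\alpha,0}$. Otherwise, choose for each $\beta<\omega_2$ an ordinal $\xi_\beta<\omega_1$ with $a(\beta,\xi_\beta)\in y$. Some $\xi$ equals $\xi_\beta$ for cofinally many $\beta$. By monotonicity, $a(\beta,\xi)\in y$ for all $\beta$, and so $y$ is disjoint from $\mathcal G_{0,\xi}$.

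\subsection{The $\sigma$-completion of $\mathbb A$}

In \cite{MP} the compact factor is the Stone space of the algebra of all regular open sets in $X$. We take only the smallest subalgebra $\BB$ of this complete algebra which contains $\mathbb A$ and is closed under countable suprema. It is reached from $\mathbb A$ in $\omega_1$ steps, hence $|\BB|\leq\aleph_2^{\aleph_0}$.

Let $I_{\alpha,\xi}$ consist of the elements of $\BB$ contained in a member of $\mathcal G_{\alpha,\xi}$, and let $\mathcal I=\{I_{\alpha,\xi}:\alpha<\omega_2,\ \xi<\omega_1\}$. By (G1), each $I_{\alpha,\xi}$ is a $\sigma$-ideal. Conditions (I1) and (I3) follow from (G2) and (G3), respectively. If $\alpha\leq\alpha'$ and $\xi\leq\xi'$, then $I_{\alpha',\xi'}\subseteq I_{\alpha,\xi}$. Thus (I2) holds, even for countable intersections.

By Theorem \ref{th:scheme}, the associated space $E$ is Choquet, and $e:E\times K\to\{0,1\}$ is separately continuous and has no continuous restriction to a non-meager Borel set. Since $|\mathcal I|\leq\aleph_2$ and $\mathbb A$ is dense in $\BB$, we get
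\begin{equation}\label{eq:upper}
\chi(E),\ \pi w(K)\leq\aleph_2,\qquad |E|,\ w(E),\ w(K)\leq\max\{\aleph_2,\cc\}.
\end{equation}
We shall see in Section 5.4 that the reverse inequalities hold for every counterexample with a Choquet first factor.

\section{Selections which are quasi-continuous along a chain}

In this section the space $D$ is not assumed to satisfy any separation axiom. A map $\Phi$ from $D$ to the nonempty closed subsets of a compact space $K$ is usco if $\{p\in D:\Phi(p)\subseteq W\}$ is open for each open set $W$ in $K$. It is well known that such a map has a quasi-continuous selection. Quasi-continuity is not inherited by subspaces, and the point of the next theorem is that one selection can serve a whole chain of subspaces.

\begin{theorem}\label{th:selection}
Let $\Phi$ be an usco map from $D$ to a compact space $K$, and let $\mathcal C$ be a family of subsets of $D$ linearly ordered by inclusion. Then there is $\sigma:D\to K$ such that $\sigma(p)\in\Phi(p)$ for all $p\in D$, and the restriction $\sigma|_C$ is quasi-continuous on the subspace $C$, for every $C\in\mathcal C$.
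\end{theorem}

We shall refine the topology of $D$ to an extremally disconnected one. The use of maximal topologies for this purpose is classical, cf. \cite{MR}; what has to be checked is that it can be done relative to all members of $\mathcal C$ at once. Part (C) below proves Hasumi's selection theorem \cite{H}, cf. also \cite{Gu}, in the form we need.

\begin{proof}
(A). Let $\tau_0$ be the topology of $D$. Call a topology $\tau\supseteq\tau_0$ {\it admissible} if, whenever $C\in\mathcal C$ and $N\in\tau$ meets $C$, there is $M\in\tau_0$ with $\emptyset\neq M\cap C\subseteq N$. The topology $\tau_0$ is admissible, and the union of a chain of admissible topologies is a base of an admissible topology. By Zorn's lemma, there is a maximal admissible topology $\tau$. In parts (B) and (C), the set $D$ carries the topology $\tau$.

(B). We shall prove that for any disjoint open sets $G_0,G_1$ in $D$ there is an open-and-closed set $A$ with $G_1\subseteq A\subseteq D\setminus G_0$.

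Call $S\subseteq D$ {\it good} if, whenever $C\in\mathcal C$, $N\in\tau$ and $N\cap C\cap S\neq\emptyset$, there is an open set $N'\subseteq N$ with $\emptyset\neq N'\cap C\subseteq S$. Open sets are good, and so are arbitrary unions of good sets. Hence there is a largest good set $A$ disjoint from $G_0$, and $G_1\subseteq A$.

We claim that $D\setminus A$ is also good. If not, there are $C\in\mathcal C$ and $N\in\tau$ such that the set $P=N\cap C$ is not contained in $A$, but $A\cap P$ is dense in $P$. The open set $G_0$ misses $A$, and therefore it misses $P$. To contradict the maximality of $A$, it remains to check that $A\cup P$ is good.

Let $C'\in\mathcal C$ and $M\in\tau$ be such that $M\cap C'$ meets $A\cup P$. If $M\cap C'$ meets $A$, we use the fact that $A$ is good. So assume that $M\cap C'$ misses $A$ and meets $P$. The set $M\cap P$ is nonempty and open in $P$, hence it meets $A$. As $M\cap P\subseteq M\cap C$, this rules out the inclusion $C\subseteq C'$. Since $\mathcal C$ is a chain, $C'\subseteq C$. Then $N'=M\cap N$ satisfies $\emptyset\neq N'\cap C'\subseteq P$, and the claim is proved.

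The sets $N\cap A$ and $N\setminus A$, where $N\in\tau$, form a base of a topology containing $\tau$. This topology is admissible, because $A$ and $D\setminus A$ are good and $\tau$ is admissible. By the maximality of $\tau$, the set $A$ is open-and-closed.

(C). The map $\Phi$ remains usco with respect to $\tau$. By the compactness of $K$, the pointwise intersection of a chain of usco maps is usco, so there is a minimal usco map $\Psi$ with $\Psi(p)\subseteq\Phi(p)$ for all $p$.

Suppose that some value $\Psi(p_0)$ contains distinct points $y_0,y_1$. Write $K=F_0\cup F_1$, where $F_i$ is closed and $y_i\notin F_i$. The sets $G_i=\{p:\Psi(p)\cap F_i=\emptyset\}$ are open and disjoint. Take $A$ as in (B), and let
$$
\Psi'(p)=\left\{\begin{array}{ll}
\Psi(p)\cap F_0, & p\in A,\\
\Psi(p)\cap F_1, & p\notin A.
\end{array}\right.
$$
These sets are nonempty, and $\Psi'$ is usco since $A$ is open-and-closed. But $\Psi'(p_0)\neq\Psi(p_0)$, contrary to the minimality of $\Psi$. Thus $\Psi(p)=\{\sigma(p)\}$ for all $p$, where $\sigma$ is a $\tau$-continuous selection for $\Phi$.

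(D). Let $p\in C\in\mathcal C$, let $p\in N\in\tau_0$, and let $W$ be an open neighbourhood of $\sigma(p)$. The set $N\cap\sigma^{-1}(W)$ belongs to $\tau$ and meets $C$. Since $\tau$ is admissible, it contains a nonempty set $M\cap C$ with $M\in\tau_0$. This is the quasi-continuity of $\sigma|_C$ in the original topology.
\end{proof}

We shall apply the theorem with $D$ being a $\pi$-base.

\begin{proposition}\label{pr:choice}
Let $\{B_\xi:\xi<\omega_1\}$ be a family $\mathcal B$ of nonempty subsets of a compact space $K$, repetitions allowed, and let $\mathcal B_\gamma=\{B_\xi:\xi<\gamma\}$. One can choose points $\sigma(B)\in\overline B$, $B\in\mathcal B$, so that for every $\gamma<\omega_1$, every $B^*\in\mathcal B_\gamma$ and every neighbourhood $W$ of $\sigma(B^*)$, there is $B\in\mathcal B_\gamma$ with
\begin{equation}\label{eq:choice}
\{\sigma(B'):\ B'\in\mathcal B_\gamma,\ B'\subseteq B\}\subseteq W.
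\end{equation}
\end{proposition}

\begin{proof}
Declare a subfamily of $\mathcal B$ open if, together with any $B$, it contains all members of $\mathcal B$ included in $B$. The map $B\mapsto\overline B$ is usco in this topology, and we apply Theorem \ref{th:selection} to the chain $\{\mathcal B_\gamma:\gamma<\omega_1\}$. Some nonempty relatively open subset of $\mathcal B_\gamma$ is then mapped by $\sigma$ into $W$, and any element $B$ of this subset satisfies \eqref{eq:choice}.
\end{proof}

\section{Proofs of the main results}

We begin with Theorem \ref{th:positive}. If $f$ is quasi-continuous, then for each $n$ the open sets on which $f$ has oscillation less than $1/n$ have dense union. Since $E\times K$ is Baire, the points of joint continuity then form a dense $G_\delta$-set. So only quasi-continuity has to be proved.

Fix a point $(t_0,y_0)$ in an open rectangle $U\times V$, and $\eps>0$. The function $g=|f-f(t_0,y_0)|$ is separately continuous and vanishes at $(t_0,y_0)$. We need a nonempty open rectangle in $U\times V$ on which $g\leq\eps$. In Sections 5.1 and 5.3 we assume that there is none, i.e.,
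\begin{equation}\label{eq:dense}
\{(t,y)\in U\times V:\ g(t,y)>\eps\}\ \text{ is dense in }\ U\times V,
\end{equation}
and we derive a contradiction.

\subsection{Compact spaces of $\pi$-weight at most $\aleph_1$}

Assume (i). Choose an open set $V_0$ with $y_0\in V_0\subseteq V$ and $g(t_0,\cdot)<\eps$ on $\overline{V_0}$. Let $\mathcal B=\{B_\xi:\xi<\omega_1\}$ be a $\pi$-base of $V_0$ consisting of nonempty open sets, and let $\mathcal B_\gamma$ and $\sigma$ be as in Proposition \ref{pr:choice}. The set
$$
U^*=\{t\in U:\ g(t,\sigma(B_0))<\eps\}
$$
is open and contains $t_0$. We note that
\begin{equation}\label{eq:step}
\begin{minipage}{0.82\textwidth}
for every nonempty open $U'\subseteq U$ and every $B\in\mathcal B$, there are a nonempty open $U''\subseteq U'$ and $B'\in\mathcal B$ such that $B'\subseteq B$ and $g(\cdot,\sigma(B'))>\eps$ on $U''$.
\end{minipage}
\end{equation}
Indeed, \eqref{eq:dense} gives $(s,y)\in U'\times B$ with $g(s,y)>\eps$. By the continuity of $g(s,\cdot)$, there is $B'\in\mathcal B$ with $B'\subseteq B$ and $g(s,\cdot)>\eps$ on $\overline{B'}$. In particular, $g(s,\sigma(B'))>\eps$, and the continuity in the first variable provides $U''$.

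For $0<\gamma<\omega_1$, fix an enumeration $\mathcal B_\gamma=\{B_{\gamma,k}:k<\omega\}$. We shall describe a strategy for player I in the Choquet game on $E$. Along with the moves $U_0,U_1,\dots$, player I chooses countable ordinals $1=\gamma_0<\gamma_1<\dots$.

At stage $n$, the ordinals $\gamma_0,\dots,\gamma_n$ are known. Let $U'$ be the last move of II, or $U'=U^*$ if $n=0$. Applying \eqref{eq:step} successively to the finitely many sets $B_{\gamma_j,k}$ with $j,k\leq n$, player I finds a nonempty open set $U_n\subseteq U'$ and $\gamma_{n+1}>\gamma_n$ with the following property: each of these sets contains some $B'\in\mathcal B_{\gamma_{n+1}}$ such that $g(\cdot,\sigma(B'))>\eps$ on $U_n$.

Since $E$ is Baire, in some play following this strategy there is a point $t\in\bigcap_nU_n$. Let $\gamma=\sup_n\gamma_n$. Then $\mathcal B_\gamma=\bigcup_j\mathcal B_{\gamma_j}$, and therefore
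\begin{equation}\label{eq:bad}
\text{each }B\in\mathcal B_\gamma\text{ contains some }B'\in\mathcal B_\gamma\text{ with }g(t,\sigma(B'))>\eps.
\end{equation}
On the other hand, $t\in U^*$, so $W=\{y\in K:g(t,y)<\eps\}$ is a neighbourhood of $\sigma(B_0)$, and $B_0\in\mathcal B_\gamma$. Proposition \ref{pr:choice} gives $B\in\mathcal B_\gamma$ satisfying \eqref{eq:choice}, which contradicts \eqref{eq:bad}.

\subsection{Baire spaces of density at most $\aleph_1$}

We recall a standard factorization. Let $L$ be a closed subspace of $K$ and let $S$ be dense in $E$. The map $q:L\to\mathbb R^S$, $q(y)=f(\cdot,y)|_S$, is continuous, and $q(y)=q(y')$ implies $f(\cdot,y)=f(\cdot,y')$. Hence there is $f':E\times q(L)\to\mathbb R$ with
\begin{equation}\label{eq:factor}
f(t,y)=f'(t,q(y))\quad\text{for }(t,y)\in E\times L.
\end{equation}
The function $f'$ is separately continuous, because $q:L\to q(L)$ is a quotient map. The compact space $q(L)$ has weight at most $\max\{|S|,\aleph_0\}$.

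Assume (ii). Take $S$ with $|S|\leq\aleph_1$, and $L=\overline{V_1}\subseteq V$, where $V_1$ is an open neighbourhood of $y_0$. By Section 5.1, $f'$ is quasi-continuous. So there are nonempty open sets $U'\subseteq U$ and $W\subseteq q(L)$ such that $|f'-f(t_0,y_0)|\leq\eps$ on $U'\times W$. The set $V'=q^{-1}(W)\cap V_1$ is nonempty and open in $K$, and $g\leq\eps$ on $U'\times V'$.

\subsection{Points of $\pi$-character at most $\aleph_1$}

Assume (iii). Pick a point $t_1\in U$ of $\pi$-character at most $\aleph_1$ with $g(t_1,y_0)<\eps$. Let $U_\xi$, $\xi<\omega_1$, be nonempty open subsets of $U$ such that every neighbourhood of $t_1$ contains one of them.

We claim that if $Z\subseteq V$ is a nonempty closed $G_\delta$-set in $K$ and $\xi<\omega_1$, then $g(s,y)\geq\eps$ for some $(s,y)\in U_\xi\times Z$. By compactness, $Z$ has a countable base of open neighbourhoods $V_n\subseteq V$. If $g<\eps$ on $U_\xi\times Z$, then the closed sets $\{s\in E:g(s,\cdot)\leq\eps\text{ on }V_n\}$ cover $U_\xi$. Since $E$ is Baire, one of them contains a nonempty open subset of $U_\xi$, contrary to \eqref{eq:dense}.

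Let $Z_0\subseteq V$ be a closed $G_\delta$-set containing $y_0$ on which $g(t_1,\cdot)<\eps$. Using the claim, we choose inductively points $s_\xi\in U_\xi$ and nonempty closed $G_\delta$-sets
$$
Z_{\xi+1}=\{y\in Z_\xi:\ g(s_\xi,y)\geq\eps\},\qquad\xi<\omega_1,
$$
taking intersections at the countable limit stages. There is a point $y$ in all the sets $Z_\xi$. Then $g(t_1,y)<\eps$, while $g(s_\xi,y)\geq\eps$ for every $\xi$. As $t_1$ is in the closure of $\{s_\xi:\xi<\omega_1\}$, the function $g(\cdot,y)$ is discontinuous. This contradiction ends the proof of Theorem \ref{th:positive}.

\subsection{Proof of Theorem \ref{th:example} and Corollary \ref{cor:range}}

Let $f:E\times K\to\mathbb R$ be separately continuous without points of joint continuity, where $E$ is Baire and $K$ is compact. By Theorem \ref{th:positive},
\begin{equation}\label{eq:lower1}
\chi(E),\ d(E),\ \pi w(K)\geq\aleph_2 .
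\end{equation}
Assume in addition that $E$ is Choquet. Mykhaylyuk \cite[Corollary 2.3]{M} proved that {\it if the product of a Choquet space and a compact space carries a separately continuous real function without points of joint continuity, then the compact space contains a copy of $\beta\mathbb N$}. Hence $w(K)\geq\cc$. Next, consider \eqref{eq:factor} with $L=K$ and $|S|=d(E)$. If $f'$ were continuous at $(t,q(y))$, then $f$ would be continuous at $(t,y)$. So Mykhaylyuk's theorem applies also to $f'$, and $d(E)\geq w(q(K))\geq\cc$. Together with \eqref{eq:lower1}, this gives
\begin{equation}\label{eq:lower2}
|E|,\ w(E),\ w(K)\geq\max\{\aleph_2,\cc\}.
\end{equation}

A two-valued function is constant near each of its points of continuity, and nonempty open sets in $E\times K$ are non-meager. Therefore the function $e$ of Section 3.2 has no points of joint continuity, and Theorem \ref{th:example} follows from \eqref{eq:upper}, \eqref{eq:lower1} and \eqref{eq:lower2}.

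In Corollary \ref{cor:range}, the same remark shows that (c) implies (b), and (b) implies (a) by \eqref{eq:lower2}. Assume (a), and take $E$, $K$ and $e$ from Section 3.2. Giving $\kappa$ the discrete topology, we get a Choquet space $E\times\kappa$ of weight $\kappa$ and a compact space $K\times\{0,1\}^\lambda$ of weight $\lambda$. The function $((t,i),(y,z))\mapsto e(t,y)$ on their product is separately continuous and inherits property \eqref{eq:flip}. The proof of Theorem \ref{th:scheme}(a) used only this property and the fact that the product is Baire, so we obtain (c). \qed

\section{Comments}

\subsection{Baire spaces which are not Choquet}

In \eqref{eq:lower2} one cannot, in ZFC, weaken the Choquet property to the Baire property.

\begin{proposition}
In every ccc forcing extension of a model of $\cc\leq\aleph_2$, there are a Baire space $E$ and a compact space $K$, both of weight $\aleph_2$, and a separately continuous function $e:E\times K\to\{0,1\}$ which has no continuous restriction to a non-meager Borel set.
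\end{proposition}

\begin{proof}
Let $\BB$ and $\mathcal I$ be defined as in Section 3.2 in the ground model, so that $|\BB|=\aleph_2$. In the extension, (I1) and (I2) remain true. So does (I3), since cardinals are preserved and the proof of (G3) used only the monotonicity of the sets $a(\alpha,\xi)$ and the pigeonhole principle on $\omega_2$. Let $E$, $K$ and $e$ be associated with $\BB$ and $\mathcal I$ in the extension. Both weights are at most $\aleph_2$. By Theorem \ref{th:scheme}(a) and \eqref{eq:lower1}, it is enough to show that $E$ is Baire, and for this we repeat the proof of Easton's lemma, cf. \cite[Lemma 15.19]{J}.

The base $Q$ of $E$, formed by the cosets, belongs to the ground model. There, every countable decreasing sequence in $Q$ has a lower bound in $Q$, by Theorem \ref{th:scheme}(b) and the countable version of (I2). Let $q\in Q$, and let $\dot O$ be forced to be a dense open subset of $E$. In the ground model, choose inductively pairwise incompatible conditions $p_\zeta$ and decreasing cosets $q_\zeta\subseteq q$ such that $p_\zeta$ forces $q_\zeta\subseteq\dot O$, until the conditions form a maximal antichain. By the ccc, this happens at a countable stage. A lower bound of the cosets $q_\zeta$ is then forced by every condition to be contained in $\dot O$. Given countably many such names $\dot O_n$, we treat them one after another and take a lower bound once more. The resulting coset lies in $q$ and is forced to lie in every $\dot O_n$.
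\end{proof}

In particular, such an example is consistent with Martin's Axiom and an arbitrarily large continuum. We do not know whether it exists in ZFC.

\subsection{The space $\beta\mathbb N\setminus\mathbb N$ and separable compact spaces}

Under CH, Theorem \ref{th:positive} applies to every compact space of weight at most $\cc$. This includes $\beta\mathbb N\setminus\mathbb N$, all separable compact spaces, and the Stone space of the Lebesgue measure algebra. In a model from \cite{BFM}, on the other hand, $\beta\mathbb N\setminus\mathbb N$ is a union of nowhere dense closed $P$-sets, and then \cite[Example 3.4]{M} is a counterexample with this compact factor. Thus Talagrand's problem for $K=\beta\mathbb N\setminus\mathbb N$ is independent of ZFC. We do not know whether a counterexample with $K$ separable, or merely ccc, is consistent.

The same example of Mykhaylyuk gives in ZFC a separately continuous function without points of joint continuity on the product of a Choquet space and a countably compact subspace of $\beta\mathbb N\setminus\mathbb N$. Under CH this subspace has weight $\aleph_1$, so Theorem \ref{th:positive}(i) does not extend in ZFC to countably compact spaces.

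\subsection{Concerning Proposition \ref{pr:choice}}

Let $\mathcal B$ be a $\pi$-base of size at most $\aleph_1$ in a compact space $K$. The points $\sigma(B)$, $B\in\mathcal B$, are dense in $K$, and {\it each of them is in the closure of a countable subset of $K\setminus L$, for every closed nowhere dense set $L$}. To see this, choose by a closing-off argument $\gamma<\omega_1$ such that $B\in\mathcal B_\gamma$ and every member of $\mathcal B_\gamma$ contains a member of $\mathcal B_\gamma$ whose closure misses $L$. By \eqref{eq:choice}, $\sigma(B)$ is in the closure of $\sigma(\mathcal B_\gamma)\setminus L$.

Consequently, $K$ is not covered by nowhere dense closed weak $P$-sets, i.e., by nowhere dense closed sets which miss the closure of every countable subset of their complement. For $P$-sets this is the theorem of Kunen, van Mill and Mills mentioned in the introduction.

\end{document}
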